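\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\D}{\mathscr{D}}
\newcommand{\Dom}{\mathfrak D}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ran}{\operatorname{Ran}}
\newcommand{\Ha}{\mathcal H_a}
\newcommand{\Ea}{\mathcal E_a}
\newcommand{\Jref}{\mathcal R}

\title[Spectral convergence via even test functions]
      {Spectral convergence for Weil's quadratic form \\ via even test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the Riemann hypothesis, Suzuki showed that the distinct positive
ordinates of the zeta zeros are monotone limits of eigenvalues of
self-adjoint differentiation operators built from the Weil quadratic form
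$Q_W$ on finite intervals. We give a short proof of this theorem and of the
accompanying limit formula for entire functions. The vector that defines the
self-adjoint extension is odd. As a result, the squared eigenvalues are the
min--max values of $Q_W(u')/Q_W(u)$ over even test functions $u$, and the
theorem follows by counting dimensions and testing on truncated cosines.
No global Hilbert space or limiting operator is needed.
\end{abstract}

\maketitle

\section{Introduction} \label{section_1}

We write $\xi(s)=s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ for the completed
Riemann zeta function, $\Gamma$ for the zero set of $z\mapsto\xi(1/2-iz)$,
and $m_\gamma$ for the order of the zero $\gamma\in\Gamma$.
When the Riemann hypothesis (RH) holds, we have
\[
  \Gamma=\{\pm\gamma_1,\pm\gamma_2,\dots\},\qquad 0<\gamma_1<\gamma_2<\cdots,
\]
and the Weil quadratic form on $C_c^\infty(\R)$ is
\begin{equation} \label{eq_101}
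  Q_W(u,f)=\sum_{\gamma\in\Gamma}m_\gamma\,\widehat u(\gamma)
  \overline{\widehat f(\gamma)},\qquad
  \widehat u(z):=\int_\R u(x)e^{izx}\,dx.
\end{equation}
We abbreviate $Q_W(u,u)$ to $Q_W(u)$.

Let $\Ha$ be the completion of $C_c^\infty(-a,a)$ for the inner product
$Q_W$. Suzuki \cite{Su26a} showed that the operator $\D_a=i\,d/dx$ on $\Ha$
has a circle of self-adjoint extensions $\overline\D_{a,\theta}$,
$0\le\theta<2\pi$; their definition is recalled in
Section~\ref{section_3_1}. By the explicit formula, they depend only on the
archimedean place and the prime powers up to $e^{2a}$.
Our aim is a simpler proof of the following result.

\begin{theorem}[{Suzuki \cite[Theorem~1.1]{Su26b}}] \label{thm_1}
Suppose that RH holds. For each $a>0$, the positive eigenvalues of
$\overline\D_{a,\pi}$ are simple and form an infinite sequence
$t_{a,1}<t_{a,2}<\cdots$. For each $n\ge1$, the function $a\mapsto t_{a,n}$
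is nonincreasing, and
\[
  t_{a,n}\ge\gamma_n,\qquad \lim_{a\to\infty}t_{a,n}=\gamma_n.
\]
\end{theorem}

No condition is placed on the multiplicities $m_\gamma$. Our argument also
shows that $t_{a,n}-\gamma_n=O_{n,N}(a^{-N})$ as $a\to\infty$, for every $N$.

The companion result concerns the entire function $W(a,\pi;z)$ defined in
\eqref{eq_501} below, whose zeros are the eigenvalues of
$\overline\D_{a,\pi}$.

\begin{theorem}[{Suzuki \cite[Theorem~1.2]{Su26b}}] \label{thm_2}
Suppose that RH holds. Then $W(a,\pi;0)\ne0$ for all $a>0$, and, locally
uniformly on $\C$,
\[
  \lim_{a\to\infty}\frac{W(a,\pi;z)}{W(a,\pi;0)}
  =\Delta_\Gamma(z):=\prod_{n=1}^\infty\left(1-\frac{z^2}{\gamma_n^2}\right).
\]
\end{theorem}

The proof of Theorem~\ref{thm_1} in \cite{Su26b} takes place in the
$Q_W$-completion of $C_c^\infty(\R)$, which is identified with a weighted
$\ell^2$-space on $\Gamma$ by a result of \cite{Su25}. Multiplication by
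$1/\gamma$ on that space is compressed to $\Ha$, and the compression is
shown to be the inverse of some self-adjoint extension of $\D_a$. The phase
is found by classifying the extensions that are invariant under reflection
and excluding $\theta=0$. The max--min principle and the Hilbert--Schmidt
convergence of the compressions then give the theorem. That method also
yields convergence of resolvents, which we do not discuss. The later papers
\cite{Su26c,Su26d} quote both theorems from \cite{Su26b} in their study of
canonical systems.

Yoshida \cite{Yo92} began the variational study of the localized Weil form
with the quotient $Q_W(u)/\|u\|_{L^2}^2$. The quotient used here is instead
of the shape $\int t^2|F|^2\,d\nu\big/\int|F|^2\,d\nu$, with $F$
band-limited. Such quotients were used by Hughes and Rudnick
\cite[Theorem~8.1]{HR03} and Bernard \cite[Proposition~2]{Be15} to bound the
lowest zero in a family of $L$-functions. Carneiro, Chirre, and Milinovich
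\cite[Section~5]{CCM22} minimized them by means of de Branges spaces, and
their result is a counterpart of the case $n=1$ of \eqref{eq_102} below.
\medskip

Our proof runs as follows. Let $\Ea$ be the space of even functions in
$C_c^\infty(-a,a)$. The domain of $\overline\D_{a,\pi}$ is obtained from
that of the closure $\overline\D_a$ by adjoining a single vector, and this
vector is odd. So nothing is adjoined on the even side, and $\Ea$ is a form
core for the even part of $(\overline\D_{a,\pi})^2$. The min--max principle
therefore gives
\begin{equation} \label{eq_102}
  t_{a,n}^2=\mu_n(a):=\inf_{\substack{V\subset\Ea\\ \dim V=n}}\
  \max_{0\ne u\in V}\frac{Q_W(u')}{Q_W(u)},
\end{equation}
where $V$ runs over linear subspaces. By \eqref{eq_101}, the quotient is a
weighted mean of $\gamma_1^2,\gamma_2^2,\dots$. Making the first $n-1$
weights vanish gives $t_{a,n}\ge\gamma_n$. Enlarging the interval gives
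monotonicity. Truncating $\cos\gamma_1x,\dots,\cos\gamma_nx$ gives the
limit. Reflection and a min--max principle also appear in \cite{Su26b}. The
simplification is that \eqref{eq_102} replaces the global space, the
compression identity, the determination of the phase, and the convergence of
operators.
\medskip

Sections~\ref{section_2} and~\ref{section_3_1} construct the objects in the
statements. The facts established there are known from \cite{Su26a,Su26b},
and we include proofs so that only classical results are quoted.
Section~\ref{section_3_2} proves \eqref{eq_102}, and
Section~\ref{section_4} deduces Theorem~\ref{thm_1} from it.
Theorem~\ref{thm_2} is derived in Section~\ref{section_5}.

\section{Preliminaries} \label{section_2}

From now on RH is in force, and inner products are linear in the first
argument.

\subsection{Basic facts} \label{section_2_1}

The set $\Gamma$ is infinite, $0\notin\Gamma$, $m_{-\gamma}=m_\gamma$, and
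\begin{equation} \label{eq_201}
  \sum_{k=1}^\infty\frac{m_{\gamma_k}}{\gamma_k^2}<\infty
\end{equation}
(see \cite[Section~2.12]{Ti86}). For a test function $u$, the transform
$\widehat u$ decays rapidly on $\R$, and $\widehat{iu'}(z)=z\widehat u(z)$.
If $u$ is even, then so is $\widehat u$. Hence, for even $u$ and every
$n\ge1$,
\begin{equation} \label{eq_202}
  Q_W(u')-\gamma_n^2\,Q_W(u)
  =2\sum_{k=1}^\infty m_{\gamma_k}(\gamma_k^2-\gamma_n^2)\,
  |\widehat u(\gamma_k)|^2.
\end{equation}

We need the \emph{min--max principle} in the following form
\cite[Section~4.5]{Da95}. Let $S\ge0$ be a self-adjoint operator on an
infinite-dimensional Hilbert space. Let $\mathcal C$ be a form core for $S$,
that is, a subspace of the domain $\Dom(S^{1/2})$ that is dense in the graph
norm of $S^{1/2}$. If the numbers
\[
  \inf_{\substack{V\subset\mathcal C\\ \dim V=n}}\
  \max_{0\ne f\in V}\frac{\|S^{1/2}f\|^2}{\|f\|^2}\qquad(n=1,2,\dots)
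\]
tend to infinity, then $S$ has discrete spectrum, and these numbers are its
eigenvalues, in nondecreasing order and with multiplicity.

\subsection{Local Hilbert spaces and Riesz vectors} \label{section_2_2}

The next lemma guarantees that $\Ha$ and the vectors used to define
$\overline\D_{a,\theta}$ exist.

\begin{lemma} \label{lem_2_1}
For each $a>0$ there is $c_a>0$ such that $Q_W(u)\ge c_a\|u\|_{L^2}^2$ for
all $u\in C_c^\infty(-a,a)$.
\end{lemma}

\begin{proof}
Fix $0<h<\pi/a$. Duffin and Schaeffer \cite[Theorem~I]{DS52} proved that if
a real sequence $(x_k)_{k\in\Z}$ satisfies $\inf_{k\ne l}|x_k-x_l|>0$ and
$\sup_k|x_k-kh|<\infty$, then there is $c>0$ with
$\sum_k|\widehat u(x_k)|^2\ge c\|u\|_{L^2}^2$ for all $u\in L^2(-a,a)$.
It suffices to find such a sequence in $\Gamma$.

By Littlewood's theorem, $\gamma_{n+1}-\gamma_n\to0$
\cite[Sections~9.11--9.12]{Ti86}. Thus both halves of the interval
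$(kh,(k+1)h)$ meet $\Gamma$ for all but finitely many $k\in\Z$. For these
$k$, choose $x_k\in\Gamma$ in the left half. Infinitely many points of
$\Gamma$ are still unused, and we assign distinct ones to the finitely many
remaining indices.
\end{proof}

So $Q_W$ is an inner product on $C_c^\infty(-a,a)$. We write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm
of the completion $\Ha$, which is the space $\mathcal H(A_a)$ of
\cite{Su26b}. By the lemma and the Cauchy--Schwarz inequality, test
functions satisfy
\begin{equation} \label{eq_203}
  |\widehat f(z)|\le(2a/c_a)^{1/2}e^{a|\Im z|}\,\|f\|\qquad(z\in\C).
\end{equation}
Passing to the limit, we attach to every $f\in\Ha$ an entire function
$\widehat f$ obeying the same bound. The Riesz representation theorem gives
vectors $u_z=u_{z,a}\in\Ha$ with
\begin{equation} \label{eq_204}
  \langle f,u_z\rangle=\widehat f(\bar z)\qquad(f\in\Ha,\ z\in\C).
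\end{equation}
Each $u_z$ is nonzero, since $\widehat f(\bar z)\ne0$ for some test function
$f$.

The reflection $\Jref u(x):=u(-x)$ preserves $Q_W$. It therefore extends to
a unitary involution of $\Ha$, with $\widehat{\Jref f}(z)=\widehat f(-z)$.
From \eqref{eq_204} we get
\begin{equation} \label{eq_205}
  \Jref u_z=u_{-z}.
\end{equation}
We call $f\in\Ha$ even if $\Jref f=f$ and odd if $\Jref f=-f$, and we denote
the closed subspace of even vectors by $\Ha^+$.

\section{Preparations for the proofs} \label{section_3}

\subsection{The self-adjoint extensions} \label{section_3_1}

The operator $\D_au:=iu'$, with domain $C_c^\infty(-a,a)$, is densely
defined on $\Ha$. It is symmetric by \eqref{eq_101}, because
$\Gamma\subset\R$. For $s\in\C$, the range of $\D_a-s$ consists exactly of
those $u\in C_c^\infty(-a,a)$ with $\widehat u(s)=0$. Indeed, the transform
of $(\D_a-s)v$ is $(z-s)\widehat v(z)$. Conversely, if $\widehat u(s)=0$,
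then
\[
  v(x):=-ie^{-isx}\int_{-a}^xu(y)e^{isy}\,dy
\]
lies in $C_c^\infty(-a,a)$ and solves $iv'-sv=u$. Now take $s=\bar z$. A
vector $f$ is orthogonal to $\ran(\D_a-\bar z)$ precisely when, on test
functions, the functional $\langle\cdot,f\rangle$ vanishes on the kernel of
$\langle\cdot,u_z\rangle$, that is, when it is a multiple of
$\langle\cdot,u_z\rangle$. Hence
\begin{equation} \label{eq_301}
  \Ker(\D_a^*-z)=\C u_z\qquad(z\in\C).
\end{equation}

In particular, the deficiency spaces are spanned by $u_i$ and $u_{-i}$, and
$\|u_i\|=\|u_{-i}\|$ by \eqref{eq_205}. By von Neumann's theorem
\cite[Theorem~X.2 and its Corollary]{RS75}, the self-adjoint extensions of
$\D_a$ are the restrictions $\overline\D_{a,\theta}$ of $\D_a^*$ to the
direct sums $\Dom(\overline\D_a)\dotplus\C(u_i+e^{i\theta}u_{-i})$. This is
the parametrization used in \cite{Su26b}. For the phase $\pi$ we write
\begin{equation} \label{eq_302}
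  L:=\overline\D_{a,\pi},\qquad w:=u_i-u_{-i},\qquad
  \Dom(L)=\Dom(\overline\D_a)\dotplus\C w.
\end{equation}
By \eqref{eq_205}, \emph{the vector $w$ is odd}.

\subsection{A variational formula for the phase $\pi$} \label{section_3_2}

Recall the numbers $\mu_n(a)$ defined in \eqref{eq_102}.

\begin{theorem} \label{thm_3_1}
The positive eigenvalues of $L$ are simple and form an infinite sequence
$t_{a,1}<t_{a,2}<\cdots$, and
\[
  t_{a,n}^2=\mu_n(a)\ge\gamma_n^2\qquad(n\ge1).
\]
\end{theorem}

\begin{proof}
Every $n$-dimensional subspace of $\Ea$ contains some $u\ne0$ with
$\widehat u(\gamma_k)=0$ for $1\le k<n$. For this $u$, the right-hand side
of \eqref{eq_202} is nonnegative. Thus $\mu_n(a)\ge\gamma_n^2$, and in
particular $\mu_n(a)\to\infty$ as $n\to\infty$.

The relation $\Jref\D_a\Jref=-\D_a$ passes to the closure and to the
adjoint. Since $\Jref w=-w$, the reflection preserves $\Dom(L)$, and
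$\Jref L\Jref=-L$. So $L^2$ commutes with $\Jref$ and restricts to a
self-adjoint operator $S\ge0$ on $\Ha^+$. Its square root is the restriction
of $|L|$, whence
\[
  \Dom(S^{1/2})=\Dom(L)\cap\Ha^+,\qquad \|S^{1/2}f\|=\|Lf\|.
\]

We claim that $\Ea$ is a form core for $S$. Let $f\in\Dom(L)$ be even, and
write $f=g+cw$ with $g\in\Dom(\overline\D_a)$. The projection
$P:=(I+\Jref)/2$ fixes $f$ and annihilates $w$, so $f=Pg$. Choose
$g_k\in C_c^\infty(-a,a)$ converging to $g$ in the graph norm of $L$. Since
$\Jref$ is isometric for this norm, the functions $Pg_k\in\Ea$ converge to
$f$ in it. This proves the claim. For $u\in\Ea$ we have
$\|S^{1/2}u\|^2=Q_W(u')$. By the min--max principle, the eigenvalues of $S$,
with multiplicity, are therefore the numbers $\mu_n(a)$.

Finally, for $t>0$ we have $\Ker(L^2-t^2)=\Ker(L-t)\oplus\Ker(L+t)$, and
$\Jref$ exchanges the two summands. The even vectors in this space are thus
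the vectors $f+\Jref f$ with $f\in\Ker(L-t)$. Hence
$\dim\Ker(S-t^2)=\dim\Ker(L-t)$, and this dimension is at most one by
\eqref{eq_301}.
\end{proof}

\section{Proof of Theorem~\ref{thm_1}} \label{section_4}

The spaces $\Ea$ increase with $a$, while the quotient in \eqref{eq_102}
does not depend on $a$. So $\mu_n(a)$ is nonincreasing. In view of
Theorem~\ref{thm_3_1}, only the limit remains to be proved.

Fix $n\ge1$, $N\ge2$, and an even function $\phi\in C_c^\infty(-1,1)$ with
$\widehat\phi(0)=1$. The implied constants below depend only on these
choices. For $1\le j\le n$, define $f_j\in\Ea$ by
\[
  f_j(x):=\frac2a\,\phi\Bigl(\frac xa\Bigr)\cos(\gamma_jx),
  \quad\text{so that}\quad
  \widehat{f_j}(z)=\widehat\phi\bigl(a(z-\gamma_j)\bigr)
                  +\widehat\phi\bigl(a(z+\gamma_j)\bigr).
\]
We have $\widehat\phi(y)=O(|y|^{-N})$ on $\R$. Also
$\gamma_k+\gamma_j\ge\gamma_k$ for all $k$, and
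$|\gamma_k-\gamma_j|\gg\gamma_k$ for $k\ne j$. Consequently, if
$u=\sum_{j\le n}b_jf_j$ with $\sum_{j\le n}|b_j|^2=1$, then
\[
  \widehat u(\gamma_k)=b_k+O\bigl((a\gamma_k)^{-N}\bigr)\qquad(k\ge1),
\]
where $b_k:=0$ for $k>n$. For all large $a$, every such $u$ therefore
satisfies
\[
  Q_W(u)\ge2\sum_{k\le n}|\widehat u(\gamma_k)|^2\ge1.
\]
In particular, $f_1,\dots,f_n$ span an $n$-dimensional space $V\subset\Ea$.
The terms of \eqref{eq_202} with $k\le n$ are nonpositive, so
\eqref{eq_201} gives
\[
  Q_W(u')-\gamma_n^2\,Q_W(u)
  \le2\sum_{k>n}m_{\gamma_k}\gamma_k^2\,|\widehat u(\gamma_k)|^2
  =O(a^{-2N}).
\]
Dividing by $Q_W(u)\ge1$ and using this $V$ in \eqref{eq_102}, we obtain
\[
  \gamma_n^2\le t_{a,n}^2\le\gamma_n^2+O(a^{-2N})\qquad(a\to\infty).
\]
This proves Theorem~\ref{thm_1} and the rate stated after it.
\hfill$\Box$

\section{The limit of the spectral functions} \label{section_5}

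The passage to Theorem~\ref{thm_2} follows the plan of
\cite[Section~5.1]{Su26b}, and the argument for the simplicity of the zeros
is that of \cite[Section~2.1]{Su26c}. We give the details for completeness.

\subsection{Zeros of the spectral function} \label{section_5_1}

The function in Theorem~\ref{thm_2} is
\begin{equation} \label{eq_501}
  W(z)=W(a,\pi;z):=(z-i)\widehat{u_i}(z)-(z+i)\widehat{u_{-i}}(z).
\end{equation}
It is even by \eqref{eq_205}, and of exponential type by \eqref{eq_203}.

\begin{lemma} \label{lem_5_1}
The zeros of $W$ are the points $\pm t_{a,n}$ $(n\ge1)$, and they are simple.
\end{lemma}

\begin{proof}
Since $Lw=iu_i+iu_{-i}$, we have $W(z)=z\widehat w(z)-\widehat{Lw}(z)$. The
expression $z\widehat g(z)-\widehat{Lg}(z)$ vanishes for test functions $g$,
and hence for all $g\in\Dom(\overline\D_a)$ by \eqref{eq_203}. Thus, for
$f=g+cw\in\Dom(L)$ and $z\in\C$,
\begin{equation} \label{eq_502}
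  \langle(z-L)f,u_{\bar z}\rangle=z\widehat f(z)-\widehat{Lf}(z)=c\,W(z).
\end{equation}

If $W(z)=0$, then the nonzero vector $u_{\bar z}$ is orthogonal to
$\ran(z-L)$. As $L$ is self-adjoint, $z$ is real and is an eigenvalue of
$L$. Conversely, let $t$ be an eigenvalue. By \eqref{eq_301}, $u_t$ is an
eigenvector, and \eqref{eq_502} with $f=u_t$ reads
$(z-t)\widehat{u_t}(z)=c\,W(z)$. Since $\widehat{u_t}(t)=\|u_t\|^2>0$, we
conclude that $c\ne0$ and that $t$ is a simple zero of $W$. So the zeros of
$W$ are simple and coincide with the eigenvalues of $L$. Being even, $W$
cannot have a simple zero at the origin, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_2}} \label{section_5_2}

As a function of $z^2$, $W$ is entire of order at most $1/2$. By
Lemma~\ref{lem_5_1} and Hadamard's factorization theorem, $W(0)\ne0$ and
\[
  \frac{W(z)}{W(0)}=\prod_{n=1}^\infty\left(1-\frac{z^2}{t_{a,n}^2}\right).
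\]
Let $|z|\le r$. Since $t_{a,n}\ge\gamma_n$, the $n$th factors of this
product and of $\Delta_\Gamma(z)$ both have modulus at most
$1+r^2/\gamma_n^2$. Exchanging the factors one at a time, we find
\[
  \left|\frac{W(a,\pi;z)}{W(a,\pi;0)}-\Delta_\Gamma(z)\right|
  \le r^2\Delta_\Gamma(ir)\sum_{n=1}^\infty
  \left(\frac1{\gamma_n^2}-\frac1{t_{a,n}^2}\right).
\]
By Theorem~\ref{thm_1}, the $n$th summand lies in $[0,\gamma_n^{-2}]$ and
tends to $0$ as $a\to\infty$. By \eqref{eq_201} and dominated convergence,
the sum tends to $0$ as well.
\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Be15}
D. Bernard,
\newblock{Small first zeros of $L$-functions},
arXiv:1404.6429.

\bibitem{CCM22}
E. Carneiro, A. Chirre, M. B. Milinovich,
\newblock{Hilbert spaces and low-lying zeros of $L$-functions},
Adv. Math. \textbf{410} (2022); arXiv:2109.10844.

\bibitem{Da95}
E. B. Davies,
\newblock{Spectral Theory and Differential Operators},
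Cambridge Studies in Advanced Mathematics, vol.~42,
Cambridge University Press, Cambridge, 1995.

\bibitem{DS52}
R. J. Duffin, A. C. Schaeffer,
\newblock{A class of nonharmonic Fourier series},
Trans. Amer. Math. Soc. \textbf{72} (1952), 341--366.

\bibitem{HR03}
C. P. Hughes, Z. Rudnick,
\newblock{Linear statistics of low-lying zeros of $L$-functions},
Q. J. Math. \textbf{54} (2003), 309--333; arXiv:math/0208230.

\bibitem{RS75}
M. Reed, B. Simon,
\newblock{Methods of Modern Mathematical Physics II:
Fourier Analysis, Self-Adjointness},
Academic Press, New York, 1975.

\bibitem{Su25}
M. Suzuki,
\newblock{On the Hilbert space derived from the Weil distribution},
Canad. J. Math., First View; arXiv:2301.00421.

\bibitem{Su26a}
M. Suzuki,
\newblock{Weil's quadratic form via the screw function},
arXiv:2606.09096.

\bibitem{Su26b}
M. Suzuki,
\newblock{Spectral convergence associated with Weil's quadratic form},
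arXiv:2610.32704.

\bibitem{Su26c}
M. Suzuki,
\newblock{The local Weil explicit formula and related structures},
arXiv:2611.33001.

\bibitem{Su26d}
M. Suzuki,
\newblock{The source of the Riemann xi-function},
arXiv:2612.17242.

\bibitem{Ti86}
E. C. Titchmarsh,
\newblock{The Theory of the Riemann Zeta-Function},
2nd ed., revised by D. R. Heath-Brown,
Oxford University Press, Oxford, 1986.

\bibitem{Yo92}
H. Yoshida,
\newblock{On Hermitian forms attached to zeta functions},
in Zeta Functions in Geometry,
Adv. Stud. Pure Math. \textbf{21} (1992), 281--325.

\end{thebibliography}
\end{document}
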